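# A short proof of the structure theorem for cleft extensions over Hopf algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Schauenburg proved that three kinds of comodule algebra over a Hopf algebroid without antipode coincide: anti-cleft extensions, Galois extensions with a normal basis, and crossed products with invertible cocycle. We give a short proof from the definitions, with no flatness hypotheses. Each condition is equivalent to the bijectivity of one map $G$. The skew inverse of the cleaving, the inverse of the normal basis and the inverse of the cocycle are all read off from $(\mathrm{id}\otimes\varepsilon)G^{-1}$.

## 1. Introduction

**Known results.** For Hopf algebras the equivalence is due to Doi and Takeuchi [DT] and to Blattner and Montgomery [BM]. Böhm and Brzeziński [BB] defined crossed products over bialgebroids and proved the equivalence for Hopf algebroids with an antipode. Böhm and Vercruysse [BV] treated cleftness through Morita contexts.

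Without an antipode, Han and Schauenburg first proved a version under standing faithful flatness assumptions [HS24]. The general theorem, stated below as Theorem 1, is their [HS26, Theorem 3.21]. Theirs is the only proof we know in this generality. It uses:

- a calculus of skewed convolution products, to show that a skew inverse is colinear (items 3.4–3.8 there);
- a generalization of a lemma of Doi, and a construction of the translation map (3.14 and 3.20);
- the description in [BB] of comodule algebras with a normal basis (3.18);
- an analysis of the monoidal structure of a cotensor functor (3.19);
- lists of identities, mostly quoted from earlier work, for the inverses of the four maps $\lambda,\mu,\psi,\mathrm{can}$ defined below.

**What is new.** We give a simpler proof of Theorem 1, based on the criterion in Theorem 2. For a candidate cleaving $j:H\to P$, each of the three conditions says that
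$$p\otimes X\longmapsto p_0\,j(X)\otimes p_1$$
is bijective. The main step is a one-line formula for the inverse of this map (Lemma 3).

The skewed convolution calculus, Doi's lemma, the translation map and the cotensor functor are not needed. We never compute with $\psi^{-1}$ or $\mathrm{can}^{-1}$. For $\lambda^{-1}$ and $\mu^{-1}$ we use their definitions and one further identity, which we prove. No external result is used.

**Credit for ideas.** Replacing convolution invertibility by bijectivity of an operator is a classical device for Hopf algebras; see [S]. It is used in [HS24] and [HS26, Lemma 3.13] under faithful flatness, with different operators involving tensor products such as $H\otimes_BP$. Our operator is defined on $P\otimes_BH$, where the counit can be applied to $H$, and this is why flatness plays no role. The computation in Lemma 3 is a form of the familiar pentagon equation. Identity (6) is a form of one in [HS26, Proposition 2.4], and factorization (11) comes from the proof of [HS26, Proposition 3.19]. Step 1 of Section 5 is the standard argument, as in [DT, BB].

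## 2. Definitions and statements

We follow [HS26], except that the ground ring may be any commutative ring. Let $B$ be an algebra, with opposite algebra $\bar B=\{\bar b:b\in B\}$. Throughout, $a,b\in B$. For a left $\bar B$-module $M$ and a left $B$-module $M'$, put
$$M\diamond M'=(M\otimes M')/\langle \bar b m\otimes m'-m\otimes bm'\rangle .$$

**Hopf algebroids.** A *left bialgebroid* is an algebra $H$ with algebra maps $B\to H\leftarrow\bar B$ whose images commute, a coassociative map $\Delta:H\to H\diamond H$, $X\mapsto X_1\otimes X_2$, and a map $\varepsilon:H\to B$, such that
$$\Delta(a\bar b)=a\otimes\bar b,\qquad X_1\bar b\otimes X_2=X_1\otimes X_2b,\qquad \Delta(XY)=X_1Y_1\otimes X_2Y_2,$$
$$\varepsilon(a\bar bX)=a\varepsilon(X)b,\qquad \varepsilon(X_1)X_2=X=\overline{\varepsilon(X_2)}X_1,$$
$$\varepsilon(1)=1,\qquad \varepsilon(XY)=\varepsilon(X\varepsilon(Y))=\varepsilon(X\overline{\varepsilon(Y)}).$$
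It is a *Hopf algebroid* if the maps
$$\lambda:H\otimes_{\bar B}H\to H\diamond H,\quad X\otimes Y\mapsto X_1\otimes X_2Y,$$
$$\mu:H\otimes_BH\to H\diamond H,\quad X\otimes Y\mapsto X_1Y\otimes X_2$$
are bijective. We assume this from now on, and write
$$X_+\otimes X_-=\lambda^{-1}(X\otimes1),\qquad X_{[+]}\otimes X_{[-]}=\mu^{-1}(1\otimes X).$$

**Comodule algebras.** A right comodule is a left $\bar B$-module $M$ with a $\bar B$-linear, coassociative, counital coaction $M\to M\diamond H$. Colinear maps are, by definition, left $\bar B$-linear. A *comodule algebra* is a $\bar B$-ring $P$ with a coaction $\delta(p)=p_0\otimes p_1$ such that
$$\delta(\bar b)=1\otimes\bar b,\qquad p_0\bar b\otimes p_1=p_0\otimes p_1b,\qquad \delta(pq)=p_0q_0\otimes p_1q_1. \tag{1}$$
Put
$$N=\{n\in P:\delta(n)=n\otimes1\},\qquad E=P\diamond H,$$
and define $c:E\to P$ by $c(p\otimes X)=\overline{\varepsilon(X)}\,p$. Counitality says $c\delta=\mathrm{id}$.

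Applying $c$ to the middle identity of (1) gives $p\bar b=\overline{\varepsilon(p_1b)}\,p_0$, and the same formula holds in $H$. Hence $N$ commutes with $\bar B$, and every colinear map $H\to P$ is also right $\bar B$-linear.

Consider the maps
$$\psi:P\otimes_{\bar B}H\to E,\quad p\otimes X\mapsto p_0\otimes p_1X,$$
$$\mathrm{can}:P\otimes_NP\to E,\quad p\otimes q\mapsto p_0q\otimes p_1 .$$
We call $P$ *reversible* if $\psi$ is bijective, and *(anti-right) Galois* if $\mathrm{can}$ is bijective.

The next two notions include the choice of an algebra map $B\to N$.

- A *normal basis* is a left $N$-linear colinear bijection $N\otimes_BH\to P$.
- $P$ is *anti-cleft* if it is reversible and some left $B$-linear colinear map $j:H\to P$ has a *skew inverse*. This is a left $\bar B$-linear, right $B$-linear map $\rho:H\to P$ with
$$j(X_+)\rho(X_-)=\varepsilon(X), \tag{S1}$$
$$\rho(X_{[+]})j(X_{[-]})=\overline{\varepsilon(X)}. \tag{S2}$$

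In [HS26], $j$ is written $\tilde\rho$, and $\rho$ is called its anti-skewed inverse. There $B\to N$ is an inclusion. Our arguments never change this map, so they apply whether or not it is required to be injective.

**Crossed products.** Let $A$ be a $B$-ring. *Crossed product data* are linear maps $\triangleright:H\otimes A\to A$ and $\sigma:H\otimes_{\bar B}H\to A$ such that, for $m,n\in A$:

- (C1) $(a\bar bX)\triangleright n=a(X\triangleright n)b$ and $\sigma(a\bar bX,Y)=a\sigma(X,Y)b$;
- (C2) $1\triangleright n=n$ and $X\triangleright1=\sigma(X,1)=\sigma(1,X)=\varepsilon(X)$;
- (C3) $X\triangleright(mn)=(X_1\triangleright m)(X_2\triangleright n)$;
- (C4) $\sigma(X,bY)=(X_1\triangleright b)\,\sigma(X_2,Y)$;
- (C5) $(X_1\triangleright(Y_1\triangleright n))\,\sigma(X_2,Y_2)=\sigma(X_1,Y_1)\,(X_2Y_2\triangleright n)$;
- (C6) $(X_1\triangleright\sigma(Y_1,Z_1))\,\sigma(X_2,Y_2Z_2)=\sigma(X_1,Y_1)\,\sigma(X_2Y_2,Z)$.

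The *crossed product* $A\#_\sigma H$ is the comodule $A\otimes_BH$, with unit $1\otimes1$ and product
$$(m\otimes X)(n\otimes Y)=m(X_1\triangleright n)\sigma(X_2,Y_1)\otimes X_3Y_2 .$$
The cocycle $\sigma$ is *invertible* if there is a linear map $\tau:H\otimes_BH\to A$ such that:

- (I1) $\tau(a\bar bX,Y)=a\tau(X,Y)b$ and $\tau(X,\bar bY)=\tau(X_1,Y)(X_2\triangleright b)$;
- (I2) $\sigma(X_1,Y_1)\tau(X_2,Y_2)=X\triangleright\varepsilon(Y)$ and $\tau(X_1,Y_1)\sigma(X_2,Y_2)=\varepsilon(XY)$.

**Theorem 1** (Han–Schauenburg). *For a right comodule algebra $P$ over a Hopf algebroid $H$, the following are equivalent.*

- (i) *$P$ is anti-cleft.*
- (ii) *$P$ is Galois and has a normal basis.*
- (iii) *$P$ is isomorphic, as a comodule algebra, to a crossed product with invertible cocycle.*

We deduce this in Section 6 from a statement about a fixed map $j$.

**Theorem 2.** *Fix an algebra map $B\to N$ and a left $B$-linear colinear map $j:H\to P$. Define*
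$$\theta:N\otimes_BH\to P,\quad n\otimes X\mapsto nj(X),$$
$$G:P\otimes_BH\to E,\quad p\otimes X\mapsto p_0j(X)\otimes p_1 .$$
*The following are equivalent.*

- (a) *$G$ is bijective.*
- (b) *$\theta$ and $\mathrm{can}$ are bijective.*
- (c) *$P$ is reversible and $j$ has a skew inverse.*

*If $j(1)=1$, they are also equivalent to:*

- (d) *$\theta$ is an algebra isomorphism $N\#_\sigma H\to P$ for some crossed product data with $\sigma$ invertible.*

## 3. The inverse of $G$

Define $e:P\otimes_BH\to P$ by $e(p\otimes X)=p\,\varepsilon(X)$. We use the following structures, where $q\in P$.

| | on $p\otimes X\in P\otimes_BH$ | on $p\otimes X\in E$ | on $p\in P$ |
|---|---|---|---|
| left action of $q$ | $qp\otimes X$ | $q\cdot(p\otimes X)=q_0p\otimes q_1X$ | $qp$ |
| right action of $b$ | $p\otimes\bar bX$ | $p\otimes Xb$ | $pb$ |
| coaction | $(p_0\otimes X)\otimes p_1$ | $(p\otimes X_1)\otimes X_2$ | $p_0\otimes p_1$ |

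In each case the left $\bar B$-action underlying the coaction is the restriction of the left $P$-action.

Both $G$ and $e$ preserve all three structures. For $G$, the three rows follow respectively from multiplicativity of $\delta$, the middle identity of (1), and coassociativity. For $e$, use $\varepsilon(\bar bX)=\varepsilon(X)b$ and $\delta(b)=b\otimes1$.

**Lemma 3.** *Let $R:E\to P$ be right $B$-linear with $RG=e$. Then $G$ has the left inverse*
$$K(p\otimes X)=R(p_0\otimes X_{[+]})\otimes X_{[-]}p_1 .$$

*Proof.* Since $\mu$ is left $B$-linear, it induces a bijection $\mathrm{id}\diamond\mu:E\otimes_BH\to P\diamond H\diamond H$. Its inverse is $p\otimes Y\otimes X\mapsto(p\otimes X_{[+]})\otimes X_{[-]}Y$. So $K$ is the well-defined composite $(R\otimes\mathrm{id})(\mathrm{id}\diamond\mu)^{-1}(\delta\diamond\mathrm{id})$. By colinearity of $j$,
$$(\delta\diamond\mathrm{id})G(p\otimes X)=p_0j(X_1)\otimes p_1X_2\otimes p_2=(\mathrm{id}\diamond\mu)\big(G(p\otimes X_1)\otimes X_2\big).$$
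Hence $KG(p\otimes X)=RG(p\otimes X_1)\otimes X_2=p\,\varepsilon(X_1)\otimes X_2=p\otimes X$. ∎

Suppose now that $G$ is bijective, and put
$$R=eG^{-1},\qquad \pi(p)=R(p\otimes1),\qquad \rho(X)=R(1\otimes X).$$
Like $e$ and $G$, the map $R$ is left $P$-linear, right $B$-linear and colinear. Lemma 3 gives $G^{-1}=K$. In particular,
$$G^{-1}(p\otimes1)=\pi(p_0)\otimes p_1,\qquad G^{-1}(1\otimes X)=\rho(X_{[+]})\otimes X_{[-]} .$$
Apply $cG$, which is the map $p\otimes X\mapsto pj(X)$. We obtain
$$p=\pi(p_0)j(p_1),\qquad \overline{\varepsilon(X)}=\rho(X_{[+]})j(X_{[-]}). \tag{2}$$
The first equation will give the normal basis, and the second is (S2).

## 4. Equivalence of (a), (b) and (c)

### (a) ⇔ (b)

Under the identification $P\otimes_BH=P\otimes_N(N\otimes_BH)$ we have
$$G=\mathrm{can}\circ(\mathrm{id}\otimes_N\theta).$$
So it suffices to show that $\theta$ is bijective when $G$ is.

The element $p\otimes1\in E$ is coinvariant and $R$ is colinear, so $\pi$ takes values in $N$. Moreover,
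$$\pi(np)=n\pi(p),\qquad \pi(\bar bp)=\pi(p)b,\qquad \pi(j(X))=\varepsilon(X),\qquad p=\pi(p_0)j(p_1). \tag{3}$$
The first three identities follow by applying $R$ to
$$np\otimes1=n\cdot(p\otimes1),\qquad \bar bp\otimes1=p\otimes b,\qquad j(X)\otimes1=G(1\otimes X).$$
The fourth is in (2). By (3), the map $p\mapsto\pi(p_0)\otimes p_1\in N\otimes_BH$ is well defined and is a two-sided inverse of $\theta$.

### (a) ⇔ (c)

We first make an observation used in both directions. Colinearity of $j$ gives
$$(j\diamond\mathrm{id})\lambda(X\otimes Y)=j(X)\cdot(1\otimes Y). \tag{4}$$
In particular $j(X)\otimes1=j(X_+)\cdot(1\otimes X_-)$. Hence every left $P$-linear map $R:E\to P$ satisfies
$$RG(p\otimes X)=p\,j(X_+)\,R(1\otimes X_-). \tag{5}$$

**Assume (a).** The map $\rho(X)=R(1\otimes X)$ of Section 3 is left $\bar B$-linear, right $B$-linear and colinear, because $R$ is. It satisfies (S1) by (5), and (S2) by (2).

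By (b), $\theta$ is an isomorphism of $\bar B$-bimodules and of comodules. It identifies $\psi$ with the bijection $\mathrm{id}_N\otimes_B\lambda$, so $P$ is reversible.

**Assume (c).** Since $\psi(p\otimes X)=p\cdot(1\otimes X)$ is bijective, we may define $R:E\to P$ by
$$R\big(p\cdot(1\otimes X)\big)=p\,\rho(X).$$
This map is left $P$-linear and right $B$-linear. By (5) and (S1), $RG=e$. So $G$ is injective by Lemma 3.

By reversibility, the elements $1\otimes X$ generate $E$ as a left $P$-module. It remains to show that they lie in the image of $G$.

Let $H$ act on $M=H\diamond H$ from the left through $\Delta$. Tensoring $\mu$ over $H$ with $M$ gives a bijection
$$H\otimes_BM\to M\diamond H,\qquad Z\otimes m\mapsto Z_1m\otimes Z_2,$$
with inverse $m\otimes Z\mapsto Z_{[+]}\otimes Z_{[-]}m$. It sends $Z\otimes(Y\otimes1)$ to $(\mathrm{id}\diamond\Delta)\mu(Z\otimes Y)$, and therefore sends $X_{[+]}\otimes(X_{[-]}\otimes1)$ to $(1\otimes X_1)\otimes X_2$. Applying the inverse gives
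$$X_{[+]}\otimes(X_{[-]}\otimes1)=X_{2[+]}\otimes\lambda(X_{2[-]}\otimes X_1). \tag{6}$$
Now apply the map $H\otimes_BM\to E$, $Z\otimes m\mapsto\rho(Z)\cdot(j\diamond\mathrm{id})(m)$. It is well defined because $\rho$ is right $B$-linear and $j$ is left $B$-linear. Using (4) and (S2), we get
$$G\big(\rho(X_{[+]})\otimes X_{[-]}\big)=\big(\rho(X_{2[+]})j(X_{2[-]})\big)\cdot(1\otimes X_1)=1\otimes\overline{\varepsilon(X_2)}X_1=1\otimes X .$$
Thus $G$ is surjective. ∎

Colinearity of $\rho$ was obtained in one direction and was not used in the other. So it makes no difference whether it is included in the definition of anti-cleftness.

## 5. Equivalence of (a) and (d)

Let $j(1)=1$. Both (a) and (d) imply that $\theta$ is bijective, so we assume this. Then the formula $\pi(nj(X))=n\varepsilon(X)$ defines a map $\pi:P\to N$ satisfying (3).

### Step 1. There are crossed product data for which $\theta$ is multiplicative

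By the product formula, $\theta$ is multiplicative for given data exactly when
$$j(X)n=(X_1\triangleright n)j(X_2),\qquad j(X)j(Y)=\sigma(X_1,Y_1)j(X_2Y_2). \tag{7}$$
Define
$$X\triangleright n=\pi(j(X)n),\qquad \sigma(X,Y)=\pi(j(X)j(Y)).$$
The map $\sigma$ is $\bar B$-balanced because $j$ is $\bar B$-bilinear. Equations (7) are instances of $p=\pi(p_0)j(p_1)$. Conditions (C1) and (C2) follow from (3) and $j(1)=1$.

Conditions (C3)–(C6) express associativity of $P$. Indeed, by (7),
$$\begin{aligned}
j(X)mn&=(X_1\triangleright m)\,j(X_2)n,\\
j(X)j(bY)&=(X_1\triangleright b)\,j(X_2)j(Y),\\
(X_1\triangleright(Y_1\triangleright n))\,j(X_2)j(Y_2)&=j(X)j(Y)n=\sigma(X_1,Y_1)\,j(X_2Y_2)n,\\
(X_1\triangleright\sigma(Y_1,Z_1))\,j(X_2)j(Y_2Z_2)&=j(X)j(Y)j(Z)=\sigma(X_1,Y_1)\,j(X_2Y_2)j(Z).
\end{aligned}$$
Applying $\pi$ to these four lines gives (C3)–(C6).

### Step 2. For any such data, $\sigma$ is invertible if and only if $G$ is bijective

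We regard $\sigma$ as a function of its second argument. Then (I1) and (I2) describe an ordinary convolution inverse.

Let $D$ be the algebra of linear maps $f:H\to N$ with $f(a\bar bX)=af(X)b$, under the product $(f*g)(X)=f(X_1)g(X_2)$. It acts on $P$ from the right by
$$nj(X)\triangleleft f=nf(X_1)j(X_2).$$
By (3), every left $N$-linear colinear map $F:P\to P$ is the action of a unique $f\in D$, namely $f=\pi Fj$.

Define $\alpha(b),\beta(b)\in D$ by $\alpha(b)(X)=X\triangleright b$ and $\beta(b)(X)=\varepsilon(Xb)$. By (7) and the bialgebroid axioms,
$$p\triangleleft\alpha(b)=pb,\qquad nj(X)\triangleleft\beta(b)=nj(Xb),$$
$$(\beta(b)*f)(X)=f(Xb),\qquad (f*\beta(b))(X)=f(X\bar b).$$
Write $P_\beta$ for $P$ with $B$ acting on the right through $\beta$.

Put $\sigma_Y=\sigma(-,Y)\in D$. Condition (C4) and $\bar B$-balancedness say that
$$\sigma_{a\bar bY}=\alpha(a)*\sigma_Y*\beta(b). \tag{8}$$
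In the same way, an inverse of $\sigma$ is precisely a linear family $\tau_Y=\tau(-,Y)\in D$ such that
$$\tau_{a\bar bY}=\beta(a)*\tau_Y*\alpha(b), \tag{9}$$
$$\sigma_{Y_1}*\tau_{Y_2}=\alpha(\varepsilon(Y)),\qquad \tau_{Y_1}*\sigma_{Y_2}=\beta(\varepsilon(Y)). \tag{10}$$

By (8), and for any family $\tau$ satisfying (9), there are well-defined maps
$$\hat\sigma:P\otimes_BH\to P_\beta\otimes_BH,\qquad p\otimes Y\mapsto(p\triangleleft\sigma_{Y_1})\otimes Y_2,$$
$$\hat\tau:P_\beta\otimes_BH\to P\otimes_BH,\qquad p\otimes Y\mapsto(p\triangleleft\tau_{Y_1})\otimes Y_2 .$$
We have $\hat\tau\hat\sigma(p\otimes Y)=\big(p\triangleleft(\sigma_{Y_1}*\tau_{Y_2})\big)\otimes Y_3$. So the first equation of (10) implies $\hat\tau\hat\sigma=\mathrm{id}$. The converse follows by applying $\mathrm{id}\otimes\varepsilon$, since $D$ acts faithfully. Likewise, the second equation of (10) is equivalent to $\hat\sigma\hat\tau=\mathrm{id}$.

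Under $\theta$, the bijection $\mathrm{id}_N\otimes_B\mu$ becomes
$$W:P_\beta\otimes_BH\to E,\qquad nj(X)\otimes Y\mapsto nj(X_1Y)\otimes X_2 .$$
By (7), both $G$ and $W\hat\sigma$ send $nj(X)\otimes Y$ to $n\sigma(X_1,Y_1)j(X_2Y_2)\otimes X_3$. Thus
$$G=W\hat\sigma. \tag{11}$$
If $\sigma$ is invertible, then $\hat\sigma$ is bijective, and so is $G$.

Conversely, let $G$ be bijective and put $R=eG^{-1}$. For fixed $Y$, the map $p\mapsto W(p\otimes Y)$ is left $N$-linear and colinear, and so is $R$. Hence there is a unique $\tau_Y\in D$ with
$$p\triangleleft\tau_Y=RW(p\otimes Y)\qquad(p\in P).$$
This family satisfies (9), because $R$ is right $B$-linear and
$$W(p\otimes a\bar bY)=W\big((p\triangleleft\beta(a))\otimes Y\big)\,b .$$
Furthermore,
$$p\triangleleft(\sigma_{Y_1}*\tau_{Y_2})=RW\hat\sigma(p\otimes Y)=RG(p\otimes Y)=p\,\varepsilon(Y).$$
This is the first equation of (10), so $\hat\tau\hat\sigma=\mathrm{id}$. By (11), $\hat\sigma$ is bijective. Hence also $\hat\sigma\hat\tau=\mathrm{id}$, which gives the second equation of (10).

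This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 1

Every left $N$-linear colinear map $N\otimes_BH\to P$ has the form $\theta$, where $j(X)$ is the image of $1\otimes X$. So (i) ⇔ (ii) follows from (c) ⇔ (b).

For any $B$-ring $A$, the coinvariants of $A\otimes_BH$ are $A\otimes1\cong A$. Indeed, if $(\mathrm{id}\otimes\Delta)(z)=z\otimes1$, then applying $\varepsilon$ to the middle factor gives $z=(\mathrm{id}\otimes\varepsilon)(z)\otimes1$.

**(iii) ⇒ (ii).** In $A\#_\sigma H$ we have $(m\otimes1)(n\otimes X)=mn\otimes X$. So an isomorphism of comodule algebras $A\#_\sigma H\to P$ identifies the algebra $A$ with $N$ and is left $N$-linear. It therefore equals $\theta$ for some $j$ with $j(1)=1$. Now apply (d) ⇒ (b).

**(ii) ⇒ (iii).** Choose $j$ satisfying (b), and put $u=j(1)\in N$. On coinvariants, $\theta$ restricts to a bijection $N\to N$, $n\mapsto nu$. Hence $u$ is a unit.

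The map $j'(X)=j(X)u^{-1}$ is left $B$-linear and colinear, and $j'(1)=1$. It still satisfies (b), since $\theta$ changes only by right multiplication by $u^{-1}$. Now apply (b) ⇒ (d) to $j'$. ∎
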